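\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{dummy}{anything}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bM}{\mathbb M}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\cS}{S_{TOP}}
\calclayout

\begin{document}

\title{There are two free $\cy 4$-quotients of $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed topological $4$-manifolds with fundamental group $\cy 4$ and universal cover $S^2\times S^2$. A short argument with a line bundle shows that there is only one homotopy type. We then give a formula for a self homotopy equivalence of the geometric quotient which is not homotopic to a homeomorphism. It follows that there are exactly two homeomorphism types, distinguished by the Kirby-Siebenmann invariant. This corrects a theorem of Hambleton and Hillman, according to which there are four.
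\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the classification of free $\cy 4$-quotients of $S^2\times S^2$. The basic example is the geometric quotient
\[
\bM=(S^2\times S^2)/\langle\sigma\rangle,\qquad \sigma(u,v)=(-v,u).
\]
These manifolds were studied by Hillman \cite[Chapter 12]{Hillman}. Hambleton and Hillman \cite[Theorem A]{HH} state that they are all homotopy equivalent to $\bM$, that each self homotopy equivalence of $\bM$ is homotopic to a homeomorphism, and that there are four homeomorphism types.

That theorem cannot be proved as stated, because \emph{its second and third assertions are false}. We give a simpler proof of the first assertion, a counterexample to the second, and the correct form of the third. We regard $S^2$ as the set of purely imaginary unit quaternions.

\begin{thma}
Let $N$ be a closed topological $4$-manifold with $\pi_1(N)\cong\cy 4$ whose universal cover is $S^2\times S^2$.
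\begin{enumerate}
\item $N$ is homotopy equivalent to $\bM$.
\item The map
\[
(u,v)\mapsto (quq^{-1},\,q^{-1}vq),\qquad\text{where } q=uv,
\]
induces a self homotopy equivalence $f$ of $\bM$ which is not homotopic to a homeomorphism. Every self homotopy equivalence of $\bM$ is homotopic to $\psi$ or to $f\circ\psi$, for some homeomorphism $\psi$.
\item There are exactly two such manifolds $N$ up to homeomorphism, one for each value of the Kirby-Siebenmann invariant $KS(N)\in\cy 2$.
\end{enumerate}
\end{thma}

The proof of (i) in \cite{HH} combines the determination of the quadratic $2$-type with the classification of Poincar\'e complexes by means of Whitehead's functor $\Gamma$. Here we write down a homotopy equivalence in terms of one section of a line bundle. For (ii) we lift $f$ to the orientable double cover, where it becomes a diffeomorphism followed by a pinch map, up to homotopy. Part (iii) follows by counting.

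No bordism spectral sequences or modified surgery are needed. As in \cite{HH}, we use the topological surgery sequence and Wall's calculation of the $L$-groups. The other inputs are Pontryagin's description of the second stable stem, and the group of homotopy classes of maps from a $4$-manifold to $S^3$ \cite{KMT, Taylor}.

\begin{remark}
By (iii), every smooth manifold of this kind is homeomorphic to $\bM$. A smooth candidate for a second homeomorphism type was proposed in \cite[\S 11]{HH}, and Bianchi \cite{Bianchi} has shown that this particular manifold is diffeomorphic to $\bM$.
\end{remark}

\begin{remark}
The map $f$ is an instance of P\"uttmann's construction of equivariant self-maps of cohomogeneity one manifolds \cite{Puttmann}. Pinch maps and their normal invariants are due to Novikov and to Cochran and Habegger (see \cite{CH} and \cite[\S 5]{KT}). It is observed in \cite[Remark 1.3]{HH} that the pinch maps of $\bM$ itself have trivial normal invariant. This is no longer so on the double cover.
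\end{remark}

The paper is arranged as follows. Section \ref{sec:structure} collects what we need from surgery, and Section \ref{sec:homotopy} proves part (i). We study $f$ in Section \ref{sec:map}. In Section \ref{sec:classification} we finish the proof of Theorem A and identify the step in \cite{HH} which fails. Since our result contradicts a published one, Section \ref{sec:check} computes the normal invariant of $f$ again by a different method; it is not needed for the proof. We do not consider the quotients by $\cy 2\times\cy 2$ treated in \cite[Theorem B]{HH}.

\section{The structure set}\label{sec:structure}

Let $Y$ be a closed connected topological $4$-manifold. The structure set $\cS(Y)$ consists of the homotopy equivalences $g\colon N\to Y$ from closed manifolds, up to homotopy and homeomorphism of the domain. The self homotopy equivalences of $Y$ act by composition, and the orbits are the homeomorphism types of manifolds homotopy equivalent to $Y$.

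Each $g$ has a normal invariant $\eta(g)\in[Y,G/TOP]$. The space $G/TOP$ is simply connected with $\pi_2=\cy 2$, and we write
\[
\kappa(g)\in H^2(Y;\cy 2)
\]
for the pull-back of its fundamental class under $\eta(g)$. This \emph{Kervaire class} has the following standard properties.
\begin{enumerate}
\item[(K1)] It depends only on the class of $g$ in $\cS(Y)$, and it vanishes if $g$ is a homeomorphism.
\item[(K2)] It is natural under passage to finite covers.
\item[(K3)] If $g'$ is a self homotopy equivalence of $Y$, then $\kappa(g'\circ g)=\kappa(g')+(g'^{-1})^*\kappa(g)$.
\item[(K4)] Suppose that $g$ is smooth and transverse to a closed surface $F\subset Y$. If $\kappa(g)=0$, then the normal map $g^{-1}(F)\to F$ is smoothly normally bordant to a diffeomorphism. In particular its Arf invariant is zero.
\end{enumerate}
Property (K3) follows from the same formula for $\eta$ with respect to Whitney sum (see \cite{Brumfiel} and \cite[\S 2]{Ranicki}), since the fundamental class is primitive. Property (K4) holds because the normal invariant of $g^{-1}(F)\to F$ is the restriction of $\eta(g)$, and $[F,G/O]=[F,G/TOP]=H^2(F;\cy 2)$.

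The following count is known (see \cite[Chapter 12]{Hillman} and \cite[\S 2]{HH}). We include the argument for completeness.

\begin{lemma}\label{lem:four}
The set $\cS(\bM)$ has four elements, and both values of $KS$ occur among their domains.
\end{lemma}

\begin{proof}
The manifold $\bM$ is non-orientable, so $H^4(\bM;\bZ)=\cy 2$. Its mod $2$ Betti numbers in degrees $0,1,3,4$ are all $1$, and $\chi(\bM)=1$, so $H^2(\bM;\cy 2)=\cy 2$. Hence
\[
[\bM,G/TOP]\cong H^2(\bM;\cy 2)\times H^4(\bM;\bZ)
\]
has four elements (see \cite[\S 2]{KT} for this bijection). The surgery sequence is exact for topological $4$-manifolds with finite fundamental group \cite[\S 11.3]{FQ}. We have $Wh(\cy 4)=0$, and the groups $L_4(\cy 4,-)$ and $L_5(\cy 4,-)$ for the non-trivial orientation character vanish \cite[Theorem 3.4.5]{Wall}. Thus $\eta$ is a bijection.

In particular the normal map $\bM\# E_8\to\bM$ is bordant to a homotopy equivalence $\ast\bM\to\bM$, where $E_8$ is Freedman's manifold. Since $KS$ is an additive bordism invariant, $KS(\ast\bM)=1$, whereas $KS(\bM)=0$.
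\end{proof}

\section{The homotopy type}\label{sec:homotopy}

From now on let $X=S^2\times S^2$. If $\tau$ generates an action of $\cy 4$ on $X$, then an equivariant map $(X,\tau)\to(X,\sigma)$ is the same as a map $\varphi\colon X\to S^2$ with $\varphi\circ\tau^2=-\varphi$. We shall obtain $\varphi$ from a line bundle with a quaternionic structure, in the sense of Atiyah and Dupont \cite{Atiyah, Dupont}.

\begin{proposition}\label{prop:homotopy}
If the homeomorphism $\tau$ generates a free action of $\cy 4$ on $X$, then $N=X/\langle\tau\rangle$ is homotopy equivalent to $\bM$.
\end{proposition}

\begin{proof}
The involution $T=\tau^2$ has degree $1$ and no fixed points. By the Lefschetz theorem it has trace $-2$ on $H^2(X;\bZ)=\bZ^2$, so it acts there as $-1$. Let $\alpha_1,\alpha_2$ be the standard basis. The only primitive classes of square zero are $\pm\alpha_1$ and $\pm\alpha_2$. Since $(\tau^*)^2=-1$, we must have $\tau^*\alpha_1=\pm\alpha_2$.

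Let $L$ be a hermitian line bundle with $c_1(L)=\alpha_1$. Then $T^*L\cong\overline L$, so $T$ is covered by a conjugate-linear isometry $J\colon L\to L$. As $X$ is simply connected, $J^2$ is multiplication by $e^{i\theta}$ for a continuous function $\theta\colon X\to\bR$. Since $J^2$ commutes with $J$, the function $\theta+\theta\circ T$ takes values in $2\pi\bZ$, and so is constant. Replace $J$ by the map $z\mapsto e^{i\theta(p)/2}Jz$, for $z\in L_p$. Then
\[
J^2=e^{i(\theta+\theta\circ T)/2}=\varepsilon,\qquad\text{where }\varepsilon=\pm1 .
\]

Let $W$ be the complex $2$-plane bundle over $X/T$ whose fibre over $\{p,Tp\}$ is $L_p\oplus L_{Tp}$. Its pull-back to $X$ has Euler class $-\alpha_1^2=0$. The manifold $X/T$ is orientable, so $H^4(X/T;\bZ)\to H^4(X;\bZ)$ is injective, and $e(W)=0$. This is the only obstruction to a nowhere zero section of $W$. Hence $L$ has a section $s$ which never vanishes at both $p$ and $Tp$. Define
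\[
\varphi\colon X\to CP^1=S^2,\qquad \varphi(p)=[\,s(p):Js(Tp)\,].
\]
Then $\varphi$ pulls the hyperplane bundle back to $L$, and $\varphi\circ T=A\circ\varphi$, where $A[z:w]=[\bar w:\varepsilon\bar z]$.

Now put $\Phi(p)=(\varphi(\tau p),\varphi(p))$. The map $\Phi^*$ takes a basis of $H^2(X;\bZ)$ to the basis $\tau^*\alpha_1,\alpha_1$. Since $H^2$ generates the cohomology ring, $\Phi\colon X\to X$ is a homotopy equivalence. Moreover
\[
\Phi\circ\tau=\sigma_A\circ\Phi,\qquad\text{where }\sigma_A(u,v)=(Av,u).
\]
Therefore $N$ is homotopy equivalent to the Borel construction of the $\cy 4$-action generated by $\sigma_A$.

If $\varepsilon=1$, then $A$ fixes $[1:1]$, so $\sigma_A$ has a fixed point and $B\cy 4$ is a retract of this Borel construction. This is impossible, as $H^5(B\cy 4;\cy 2)\neq0$. Hence $\varepsilon=-1$. Then $A$ is the antipodal map and $\sigma_A=\sigma$, so $N\simeq\bM$.
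\end{proof}

\begin{remark}
The first paragraph of the proof also shows that $\bM$ is the only geometric quotient. If $\tau$ is an isometry, it must exchange the factors, so it is conjugate to $(u,v)\mapsto(Cv,u)$ with $C\in O(3)$. Its square $(C,C)$ is a free involution, so $C=-I$.
\end{remark}

\section{An explicit self homotopy equivalence}\label{sec:map}

Let $S^3$ be the group of unit quaternions, and define
\[
q\colon X\to S^3,\qquad q(u,v)=uv=-u\cdot v+u\times v .
\]
Powers of $q$ are always taken pointwise in $S^3$. Since $u^2=v^2=-1$, we have $q^{-1}=vu$.

\begin{definition}
Let $\tilde f\colon X\to X$ be given by $\tilde f(u,v)=(quq^{-1},\,q^{-1}vq)$, where $q=q(u,v)$.
\end{definition}

\begin{lemma}\label{lem:equivalence}
The map $\tilde f$ commutes with $\sigma$ and induces a homotopy equivalence $f\colon\bM\to\bM$.
\end{lemma}

\begin{proof}
We have $q\circ\sigma=-q^{-1}$, and so
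\[
\tilde f(\sigma(u,v))=(-q^{-1}vq,\,quq^{-1})=\sigma(\tilde f(u,v)).
\]
On the spheres $\{v=u\}$ and $\{v=-u\}$ we have $q=\mp1$, so $\tilde f$ fixes them pointwise. Their classes span $H_2(X;\mathbb Q)$. Hence $\tilde f$ induces the identity on $H^2(X;\bZ)$, and therefore on the whole cohomology ring. Thus $\tilde f$ and $f$ are homotopy equivalences.
\end{proof}

Let $M^+=X/\{\pm1\}$ be the orientable double cover of $\bM$, and let $f^+\colon M^+\to M^+$ be induced by $\tilde f$. Projection to the first factor makes $M^+$ an $S^2$-bundle over $RP^2$. The fibres are the orbits of the action of $S^3$ given by
\[
r\cdot[u,v]=[u,\,rvr^{-1}],
\]
and the diagonal of $X$ gives a section $\delta\cong RP^2$. Since $q(-u,-v)=q(u,v)$, we may regard $q$ as a map $M^+\to S^3$.

\begin{lemma}\label{lem:factor}
We have $f^+=h\circ D$, where $D$ is a diffeomorphism of $M^+$ and $h(p)=q(p)^{-2}\cdot p$.
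\end{lemma}

\begin{proof}
Put $D[u,v]=[quq^{-1},\,qvq^{-1}]$. Then $q\circ D=q$, so conjugation of both coordinates by $q^{-1}$ is a smooth inverse to $D$. For the same reason,
\[
h(D[u,v])=[quq^{-1},\,q^{-2}(qvq^{-1})q^2]=f^+[u,v].\qedhere
\]
\end{proof}

The homotopy class of $h$ depends only on the class of $q^{-2}$ in the group $[M^+,S^3]$. We use the following case of a theorem of Kirby, Melvin and Teichner \cite[Theorem 1]{KMT}. It can also be deduced from Taylor's work \cite[\S 6]{Taylor}, which builds on that of Steenrod and of Larmore and Thomas.

\begin{theorem}[\cite{KMT}]\label{thm:KMT}
Let $Y$ be a closed, connected, oriented smooth $4$-manifold in which every closed oriented surface has even self-intersection. Then there is an extension of abelian groups
\[
0\to\pi_4(S^3)=\cy 2\to[Y,S^3]\to H_1(Y;\bZ)\to0,
\]
which splits if and only if $Y$ is spin. The first map is induced by the collapse $Y\to S^4$, and the second takes the class of the preimage of a regular value.
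\end{theorem}

\begin{lemma}\label{lem:square}
The map $q^{-2}\colon M^+\to S^3$ is homotopic to the collapse $M^+\to S^4$ followed by the generator of $\pi_4(S^3)$.
\end{lemma}

\begin{proof}
We have $H_1(M^+;\bZ)=\cy 2$ and $\chi(M^+)=2$. Hence $H_2(M^+;\mathbb Q)=0$, and oriented surfaces have self-intersection zero. The normal bundle of $\delta$ is isomorphic to its tangent bundle, so $\delta$ has odd self-intersection and $M^+$ is not spin. By Theorem \ref{thm:KMT}, $[M^+,S^3]\cong\cy 4$. (This example appears in both \cite{KMT} and \cite{Taylor}.)

The quaternion $\mathbf k$ is a regular value of $q$. Indeed, the real part $-u\cdot v$ has non-zero derivative where $u\perp v$, and $q$ is equivariant under conjugation, which is transitive on $S^2$. The preimage of $\mathbf k$ in $X$ is the single circle $\{(u,\mathbf k\times u):u\perp\mathbf k\}$. It double covers its image in $M^+$, so that image generates $H_1(M^+;\bZ)$. Thus $q$ generates $\cy 4$, and $q^{-2}$ is the element of order two.
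\end{proof}

\section{The homeomorphism classification}\label{sec:classification}

Lemma \ref{lem:square} implies that $h$ is the pinch map on a fibre of $M^+\to RP^2$. We give the usual calculation of its normal invariant (compare \cite{CH} and \cite[\S 5]{KT}).

\begin{proposition}\label{prop:kervaire}
The classes $\kappa(f^+)$ and $\kappa(f)$ are non-zero.
\end{proposition}

\begin{proof}
Choose concentric $4$-balls $B\subset\operatorname{int}B'$ in $M^+\setminus\delta$, with centre $p_0$. Let $\lambda\colon M^+\to M^+$ be a smooth map, homotopic to the identity, which sends $B$ to $p_0$, preserves $B'$, and is the identity outside $B'$. By Lemma \ref{lem:square}, $q^{-2}$ is homotopic to a smooth map $r$ which equals $1$ outside $B$ and represents the generator of $\pi_4(S^3)$ on $B/\partial B$. Hence $h$ is homotopic to the map
\[
P(p)=r(p)\cdot\lambda(p).
\]

Outside $B$ we have $P=\lambda$. On $B$ the map $P$ is $r$ followed by the orbit map from $S^3$ to the fibre $S=S^3\cdot p_0$. This orbit map is a Hopf map, so $P\colon B/\partial B\to S$ generates $\pi_4(S^2)$. The fibre $S$ meets the section $\delta$ transversely in one point. After a small change of $r$, this point is a regular value of $P\colon B\to S$. Then $P$ is transverse to $\delta$, and
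\[
P^{-1}(\delta)=\delta\sqcup\Sigma,
\]
where $\delta$ is mapped by the identity and the closed surface $\Sigma\subset B$ is mapped to a point. With its Pontryagin framing, $\Sigma$ represents the non-zero element of $\pi_4(S^2)\cong\pi_2^s$. It therefore has Arf invariant $1$ \cite{Pontryagin}.

We check that the normal map induces this same framing on $\Sigma$. Cover $P$ by a bundle map $\nu\to\xi$, where $\nu$ is the stable normal bundle of $M^+$ and $\xi$ is its pull-back under a homotopy inverse of $P$. Stiefel-Whitney classes are homotopy invariant, and $S$ is a sphere with trivial normal bundle, so $w_2(\xi|_S)=w_2(\nu|_S)=0$. Thus $\xi|_S$ is trivial. A trivialization pulls back to a trivialization of $\nu$ over all of $B$, which is standard because $B$ is contractible. The induced stable framing of $\Sigma$ is the sum of this one and the Pontryagin framing, as required.

The component $\delta$ contributes nothing to the surgery kernel, so $P^{-1}(\delta)\to\delta$ has Arf invariant $1$. By (K4), $\kappa(P)\neq0$. By Lemma \ref{lem:factor} and (K1), $\kappa(f^+)=\kappa(P)$. Finally $\kappa(f^+)$ is the pull-back of $\kappa(f)$, by (K2).
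\end{proof}

\begin{proof}[The proof of Theorem A]
Part (i) is Proposition \ref{prop:homotopy}. By Lemma \ref{lem:equivalence}, Proposition \ref{prop:kervaire} and (K1), the map $f$ is a homotopy equivalence which is not homotopic to a homeomorphism.

Since $H^2(\bM;\cy 2)=\cy 2$, property (K3) gives
\[
\kappa(f\circ g)=\kappa(f)+\kappa(g)\neq\kappa(g)
\]
for every $g\in\cS(\bM)$. Thus each orbit of the self homotopy equivalences on $\cS(\bM)$ has at least two elements. By Lemma \ref{lem:four} there are four elements in all, and at least two orbits. So there are exactly two orbits, each of size two, with domains $\bM$ and $\ast\bM$. The orbit of the identity is $\{\mathrm{id},f\}$, which completes the proof of (ii).

The universal cover of $\ast\bM$ has the even intersection form of $S^2\times S^2$, and so is homeomorphic to $S^2\times S^2$ \cite[\S 10.1]{FQ}. Together with (i), this proves (iii).
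\end{proof}

\begin{remark}
The proof in \cite{HH} depends on \cite[Lemma 10.8]{HH}. The last step in the proof of that lemma asserts that a homotopy equivalence with non-zero Kervaire class must change the Kirby-Siebenmann invariant. For $g\colon N\to Y$ the relevant formula (see \cite[\S 2]{KT}) is
\[
KS(N)-KS(Y)=\langle\kappa(g)^2+\ell(g),[Y]\rangle\pmod 2,
\]
where $\ell(g)\in H^4(Y;\bZ)$ is the other component of the normal invariant. If $Y$ is orientable, $\ell(g)$ measures a difference of signatures, and it vanishes for self equivalences. For $Y=\bM$ it lies in $\cy 2$ and there is no such constraint. For our map $f$ we have $\kappa(f)^2\neq0$ by Poincar\'e duality, so both terms are non-zero and they cancel. The manifold called $\ast M'$ in \cite[Remark 2.2]{HH} is therefore homeomorphic to $\bM$.
\end{remark}

\section{A second calculation of the Kervaire class}\label{sec:check}

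In this section we show again that $\kappa(f^+)\neq0$, without using cohomotopy groups or pinch maps.

We recall some facts from \cite[\S 3]{KTpin}. A $Pin^-$ structure on a closed surface $F$ determines a quadratic enhancement $\mu\colon H_1(F;\cy 2)\to\cy 4$ of the intersection form. Its Brown invariant $\beta(F)\in\cy 8$ is an additive bordism invariant, and $\beta(RP^2)=\pm1$. For a two-sided circle $C$, we have $\mu(C)=2$ exactly when the structure along $C$ is the non-bounding one, given by the vector fields tangent and normal to $C$. If $F$ is a Klein bottle and $C$ is a fibre of $F\to S^1$, then $C$ is the sum of two orthogonal one-sided classes. In this case $\mu(C)=2$ forces these classes to have the same value $\pm1$, so that $\beta(F)=\pm2$.

In the coordinates $x=(u+v)/2$ and $y=(u-v)/2$, we have
\[
X=\{(x,y)\in\bR^3\times\bR^3: x\cdot y=0,\ |x|^2+|y|^2=1\},
\]
and $\delta$ is the image of $\{y=0\}$. Each point has the form $(a\cos t,\,b\sin t)$, with $a,b$ orthonormal and $0\le t\le\pi/2$. Conjugation by $u$ or $v$ is the half-turn about that axis, and it follows that
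\[
\tilde f(a\cos t,\,b\sin t)=(a\cos5t,\,b\sin5t).
\]

The normal fields $(x,y)$ and $(y,x)$ identify $TM^+\oplus\bR^2$ with $(X\times\bR^6)/\{\pm1\}$. If $g\simeq f^+$ is induced by an odd map $\tilde g\colon X\to X$, then $\tilde g\times\mathrm{id}$ gives a bundle map covering $g$. When $g$ is transverse to $\delta$, with preimage $F$, we obtain a stable isomorphism $TF\cong g^*T\delta$. Hence a $Pin^-$ structure on $\delta$ pulls back to $F$, and likewise to any normal bordism. By (K4), if $\kappa(f^+)=0$ then $\beta(F)=\pm1$. So it suffices to prove the following.

\begin{proposition}
For a suitable choice of $g$ we have $\beta(F)=\pm3$.
\end{proposition}

\begin{proof}
The preimage of $\delta$ under $f^+$ consists of $\delta$, where $f^+$ is transverse, and the hypersurfaces $t=j\pi/5$, for $j=1,2$. Near the $j$th hypersurface $\tilde f=(-1)^j(a\cos s,\,b\sin s)$, where $s=5t-j\pi$. We deform it there to the odd map
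\[
\tilde g=(-1)^j\bigl(a\sqrt{1-|w|^2},\ w\bigr),\qquad w=b\sin s+\rho(s)\,a_3\,(a\times b).
\]
Here $a_3$ is the third coordinate of $a$, and $\rho$ is a small bump function with $\rho(0)>0$. Then $g$ is transverse to $\delta$, and $F=\delta\sqcup K_1\sqcup K_2$, where
\[
K_j=\{t=j\pi/5,\ a_3=0\}/\{\pm1\}.
\]
Each $K_j$ is a Klein bottle, fibred over $RP^1$ by $[a,b]\mapsto[a]$.

The sign $(-1)^j$ does not affect the map on $M^+$, and it multiplies the bundle map by $(-1)^j$. This does not change the $Pin^-$ structure, because $-1$ is joined to $1$ by scalars of $\bR^6=\mathbb C^3$. Once this sign is removed, sliding in the $t$ direction carries $K_1$, with its map to $\delta$ and its normal data, to $K_2$. Hence $\beta(K_1)=\beta(K_2)$, and we may compute on the corresponding surface $K$ at $t=\pi/4$.

Let $C\subset K$ be the fibre $a=e_1$, $b=e_2\cos\phi+e_3\sin\phi$, and put $c=a\times b$. This circle is mapped to a point of $\delta$, where the normal space of $\delta$ is $\langle e_2,e_3\rangle$. Along $C$ we have the following frame of $\bR^6$, up to positive scalars:
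\[
\begin{array}{lll}
(0,c), & (e_2,-e_1\cos\phi), & \text{tangent to $K$, the first tangent to $C$;}\\[2pt]
(-e_1,b), & (e_3,-e_1\sin\phi), & \text{transverse to $K$ in $X$, mapped to $b$ and $c$;}\\[2pt]
(e_1,b), & (b,e_1), & \text{normal to $X$.}
\end{array}
\]
Subtracting $\cos\phi$ times the second vector and $\sin\phi$ times the fourth from the sixth gives $(0,2e_1)$. Further elementary operations reduce the frame to $(0,c)$, $(0,b)$ and four constant vectors. So this loop of frames is non-trivial in $\pi_1(GL_6(\bR))=\cy 2$.

Now replace the middle pair by the combinations which map to the constant frame $e_2,e_3$. This adds one more full rotation, and the loop becomes trivial. Thus the first pair is the framing of $TK|_C$ pulled back from a point of $\delta$. It follows that $\mu(C)=2$ and $\beta(K)=\pm2$. Therefore
\[
\beta(F)=\pm1+2\beta(K)=\pm1+4=\mp3\quad\text{in }\cy 8.\qedhere
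\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford (2) \textbf{17} (1966), 367--386.

\bibitem{Bianchi} A.~Bianchi, \emph{On two quotients of $S^2\times S^2$}, arXiv:2401.05953.

\bibitem{Brumfiel} G.~Brumfiel, \emph{Homotopy equivalences of almost smooth manifolds}, Comment. Math. Helv. \textbf{46} (1971), 381--407.

\bibitem{CH} T.~D. Cochran and N.~Habegger, \emph{On the homotopy theory of simply connected four manifolds}, Topology \textbf{29} (1990), 419--440.

\bibitem{Dupont} J.~L. Dupont, \emph{Symplectic bundles and $KR$-theory}, Math. Scand. \textbf{24} (1969), 27--30.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{HH} I.~Hambleton and J.~A. Hillman, \emph{Quotients of $S^2\times S^2$}, J. London Math. Soc. (2023), doi:10.1112/jlms.12783; arXiv:1712.04572. Numbering refers to the version dated May 22, 2023.

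\bibitem{Hillman} J.~A. Hillman, \emph{Four-manifolds, geometries and knots}, Geom. Topol. Monogr., vol.~5, 2002.

\bibitem{KMT} R.~Kirby, P.~Melvin and P.~Teichner, \emph{Cohomotopy sets of $4$-manifolds}, Geom. Topol. Monogr. \textbf{18} (2012), 161--190; arXiv:1203.1608.

\bibitem{KTpin} R.~C. Kirby and L.~R. Taylor, \emph{Pin structures on low-dimensional manifolds}, Geometry of low-dimensional manifolds, 2, London Math. Soc. Lecture Note Ser., vol.~151, 1990, pp.~177--242.

\bibitem{KT} R.~C. Kirby and L.~R. Taylor, \emph{A survey of $4$-manifolds through the eyes of surgery}, Surveys on surgery theory, Vol.~2, Ann. of Math. Stud., vol.~149, 2001, pp.~387--421.

\bibitem{Pontryagin} L.~S. Pontryagin, \emph{Smooth manifolds and their applications in homotopy theory}, Amer. Math. Soc. Transl. (2) \textbf{11} (1959), 1--114.

\bibitem{Puttmann} T.~P\"uttmann, \emph{Cohomogeneity one manifolds and selfmaps of nontrivial degree}, Transform. Groups \textbf{14} (2009), 225--247; arXiv:0710.3770.

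\bibitem{Ranicki} A.~Ranicki, \emph{A composition formula for manifold structures}, Pure Appl. Math. Q. \textbf{5} (2009), 701--727; arXiv:math/0608705.

\bibitem{Taylor} L.~R. Taylor, \emph{The principal fibration sequence and the second cohomotopy set}, Geom. Topol. Monogr. \textbf{18} (2012), 235--251.

\bibitem{Wall} C.~T.~C. Wall, \emph{Classification of Hermitian forms. VI. Group rings}, Ann. of Math. (2) \textbf{103} (1976), 1--80.

\end{thebibliography}

\end{document}
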